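# The Pollaczek–Jacobi determinant for every Dyson index and pole order: uniform asymptotics and the exact constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Jacobi β-ensemble perturbed by $e^{-t/x^k}$. For every $\beta>0$ and $k\ge1$ we expand its partition function to all orders, uniformly from the hard-edge scale $t\asymp n^{-2k}$ up to $t=\infty$. We deduce the full asymptotic expansion of the double scaling limit, including its constant. For $\beta=2$, $k=1$, this corrects the constant proposed by Chen, Chen and Fan. We also find the exact lower-tail asymptotics of the inverse power sums of the hard-edge process.

## 1. Introduction

Fix $\theta=\beta/2>0$, exponents $\alpha,b>-1$ and an integer $k\ge1$. Put
$$
Z_n(t)=\frac1{n!}\int_{(0,1)^n}\prod_{i<j}|x_i-x_j|^{2\theta}\prod_i x_i^\alpha(1-x_i)^b e^{-t/x_i^k}\,dx,\qquad 
\Delta(s)=\lim_{n\to\infty}\frac{Z_n(s/n^{2k})}{Z_n(0)} .
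$$

### Previous results

For $\theta=k=1$, $Z_n(t)$ is the Hankel determinant of Chen, Chen and Fan [1]. They formally expressed $\Delta$ through Painlevé III. In the variable $\mathsf s=2s$ they obtained
$$
\log\Delta=c(\alpha)-\tfrac98\mathsf s^{2/3}+\tfrac{3\alpha}2\mathsf s^{1/3}+\tfrac{1-6\alpha^2}{36}\log \mathsf s+O(\mathsf s^{-1/3}).\tag{1.1}
$$
From a Coulomb fluid evaluation of $c(\alpha+1)-c(\alpha)$ they proposed $c(\alpha)=\log\big(G(1+\alpha)(2\pi)^{-\alpha/2}\big)$, where $G$ is the Barnes function.

For $\theta=1$ the Painlevé description has since been proved: by Xu, Dai and Zhao [3] for the Laguerre weight, by Atkin, Claeys and Mezzadri [4] for the Laguerre weight and all $k$, and in [2] for the present weight with $k=1$. Assiotis, Bothner, Keating, Simm and Wei [5] recently treated all $\alpha,b>-1$ and found the complete small-$s$ expansion for $\theta=k=1$. These works write $\log\Delta$ as an integral from $0$, and expanding the integrand at infinity leaves the constant undetermined. For the Laguerre weight at fixed $t$, which we do not treat, the analogous constant is listed as open in [6].

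For general $\theta$, the existence of $\Delta$ follows from work of Li and Valkó [7], as recalled in §5. The expansion of Borot and Guionnet [9], and the explicit $\theta=1$ formulas of [10], concern regular potentials, which here means $t$ proportional to $n$.

### Notation

Let $\omega(dv)=dv/(\pi\sqrt{v(1-v)})$ on $[0,1]$, and $c_j=\omega(v^j)=4^{-j}\binom{2j}j$. Set
$$
Df(v,v')=\frac{f(v)-f(v')}{v-v'},\qquad Kf(v)=\int Df(v,v')\,\omega(dv'),\qquad 
\langle f,g\rangle=\omega\big(v(1-v)f'\,Kg\big).
$$
For Chebyshev expansions $f=\sum f_jT_j(2v-1)$ one has $\langle f,g\rangle=\frac12\sum jf_jg_j$. Put
$$
\kappa=\tfrac{1-\theta}2,\qquad p=b+\kappa,\qquad \gamma=\alpha+b+4\kappa,\qquad d_n=\theta n^2+(p+\kappa)n,
$$
$$
\mathfrak e(f)=\kappa\big(f(1)-\omega(f)\big)-p\big(f(0)-\omega(f)\big).
$$

We parametrize $t$ by $a\in(0,1)$:
$$
\varepsilon=1-a,\quad y=a+\varepsilon v,\quad \xi=n\sqrt a,\quad N=\frac{\xi}{\omega(vy^{k-1})},\quad t=\frac{2\theta Na^k}{k\varepsilon}.\tag{1.2}
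$$
Since $y/a$ decreases in $a$, the map $a\mapsto t$ is an increasing bijection onto $(0,\infty)$. Also
$$
N\asymp\xi\asymp\min\{n,(n^{2k}t)^{1/(2k+1)}\}.
$$

Define
$$
M=K(vy^k),\qquad h=\frac{NM}{2ny},\qquad \ell=\log h,\qquad 
\Phi=(2\theta n+\gamma)\log\frac ay-t\Big(\frac ya\Big)^k-2\kappa\ell,
$$
$$
\mathcal F=n\,\omega(\Phi)+\frac{\langle\Phi,\Phi\rangle}{4\theta}+\frac{\mathfrak e(\Phi)}{2\theta}+\mathcal B,\qquad 
\mathcal B=\Big(\frac{p^2}{2\theta}-\frac18\Big)\ell(0)+\Big(\frac{\kappa^2}{6\theta}-\frac1{24}\Big)\ell(1).
$$
With $Z_n^{L}=\prod_{j=0}^{n-1}\Gamma(b+1+j\theta)\Gamma((j+1)\theta)/\Gamma(\theta)$, our main term is
$$
\mathcal M_n(t)=\log Z_n^L+d_n\log\frac{\varepsilon}{4\theta na}+\frac32\theta n^2+(p+\kappa)n+\mathcal F .
$$

### New results

**Theorem 1.** There are continuous functions $F_1,F_2,\dots$ on $[0,1]$ with the following property. For each $J\ge1$ there are $C,\xi_0$ such that, for all $n$ and $t$ with $\xi\ge\xi_0$,
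$$
\Big|\log Z_n(t)-\mathcal M_n(t)-\sum_{j=1}^{J-1}F_j(a)\xi^{-j}\Big|\le C(1-a)\,\xi^{-J}.
$$

To state the limit, let $\mathfrak g$ be the unique function on $(\kappa-1,\infty)$ with $\mathfrak g(x+\theta)-\mathfrak g(x)=\log\Gamma(x+1-\kappa)$ and
$$
\mathfrak g(x)=\frac1\theta\Big(\frac{x^2}2\log x-\frac{3x^2}4+\frac x2\log2\pi\Big)-\Big(\frac{\kappa^2}{6\theta}+\frac1{12}\Big)\log x+o(1),\qquad x\to\infty .\tag{1.3}
$$
It exists because, by Stirling's formula, the explicit terms satisfy the recurrence up to a summable error. It is a normalized logarithmic double gamma function. For $\theta=1$ it equals $\log G(1+x)-\zeta'(-1)$.

Put $P(v)=\sum_{j=0}^k(c_{k-j}/c_k)v^j$ and
$$
E_2=\frac{\theta(2k+1)^2}{2k(2k-1)},\qquad E_*=\frac1{12}+\frac{\kappa^2}{6\theta}-\frac{(\alpha+\kappa)^2}{2\theta},
$$
$$
E_1=\Big(2+\frac1k\Big)(\alpha+2\kappa)+\kappa\Big(\frac{2\langle v^k,\log P\rangle-1}{kc_k}-2\,\omega\Big(\frac{\log P}v\Big)\Big),
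$$
$$
\begin{aligned}
E_0={}&\mathfrak g(\alpha+\kappa)-\frac{\alpha+\kappa}{2\theta}\log2\pi-\Big(\frac1{24}+\frac{5\kappa^2}{6\theta}\Big)\log(2k+1)\\
&+\frac{\kappa(\alpha+2\kappa)}\theta\,\omega(\log P)+\frac{\kappa^2}\theta\langle\log P,\log P\rangle .
\end{aligned}
$$

**Theorem 2.** Let $\xi_s=(kc_ks/(2\theta))^{1/(2k+1)}$, and define $\mathcal R$ by
$$
\log\Delta(s)=-E_2\xi_s^2+E_1\xi_s+E_*\log(2\theta\xi_s)+E_0+\mathcal R(s).
$$
Then $\mathcal R(s)\sim\sum_{j\ge1}F_j(0)\xi_s^{-j}$ as $s\to\infty$. Moreover, as $n\to\infty$,
$$
\sup_{t>0}\big|\log Z_n(t)-\mathcal M_n(t)-\mathcal R(n^{2k}t)\big|\to0 .\tag{1.4}
$$

For $\theta=1$ the constant is
$$
\boxed{E_0=\log\frac{G(1+\alpha)}{(2\pi)^{\alpha/2}}-\zeta'(-1)-\frac{\log(2k+1)}{24}.}
$$
When also $k=1$, we have $2\xi_s=\mathsf s^{1/3}$, so (1.1) holds with $c(\alpha)=E_0$. The value proposed in [1] therefore misses the term $-\zeta'(-1)-\frac1{24}\log3\approx0.1196$.

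The function $\Delta$ is the Laplace transform of $Y=\sum_j\lambda_j^{-k}$. Here $(\lambda_j)$ is the limit in law of $(n^2x_j)$ at $t=0$, the hard-edge process of Ramírez and Rider [8].

**Theorem 3.** Define $\xi_x$ by $x=\frac{(2k+1)c_k}{2(2k-1)}\xi_x^{1-2k}$. As $x\downarrow0$,
$$
\mathbb P(Y\le x)\sim\sqrt{\frac k{2\pi\theta}}\;\frac{(2\theta\xi_x)^{E_*}}{\xi_x}\exp\Big(-\frac{\theta(2k+1)}{2k}\xi_x^2+E_1\xi_x+E_0-\frac{kE_1^2}{2\theta(2k+1)^2}\Big).
$$

To my knowledge, the uniform expansion, the constant and the exact tail are new even for $\theta=k=1$.

### Method

We use loop equations, following Johansson [11] and [9], with the transport viewpoint of [14]. Taking high moments of the loop equation is an idea of Bourgade, Mody and Pain [12]. Fixing a constant by integrating to a solvable endpoint follows Deift, Its and Krasovsky [13]. Functionals similar to $\mathcal F$ appear in the formal expansions of Zabrodin and Wiegmann [15].

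The difficulty is that the large parameter $N$ can be arbitrarily small compared with $n$. We show that in the variable $1/x$ the loop equations are stable uniformly in $n/N$.

## 2. The loop equation

Substituting $x=a/y(v)$ gives $Z_n(t)=(\varepsilon/a)^{d_n}e^{-nt}\mathcal Z(a)$, where
$$
\mathcal Z(a)=\frac1{n!}\int_{(0,\infty)^n}\prod_{i<j}|v_i-v_j|^{2\theta}\prod_i v_i^b\,e^{-2\theta nV(v_i)+w(v_i)}\,dv,\tag{2.1}
$$
$$
V=\log\frac ya+\frac Nn\,\frac{y^k-a^k}{k\varepsilon},\qquad w=-\gamma\log\frac ya .
$$
Thus $nV'=\varepsilon n/y+Ny^{k-1}$. Let $\mathbb E$ refer to the probability measure defined by (2.1). Set
$$
L=\sum_i\delta_{v_i},\qquad \rho=\frac{(1-v)M}y,\qquad \mu=N\rho\,\omega,\qquad \nu=L-\mu .
$$
Since $K(v^{j+1})=\sum_{i\le j}c_{j-i}v^i$, the polynomial $M$ has degree at most $k$ and coefficients in $[0,1]$. Also $M(0)=\omega(y^k)\ge c_k$.

For $f,g$ analytic near $[0,1]$,
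$$
K(v(1-v)Kf)=\omega(f)-f,\qquad K(vf)=vKf+\omega(f),\tag{2.2}
$$
$$
\omega(vKf)=f(1)-\omega(f),\qquad \omega((1-v)Kf)=\omega(f)-f(0),\tag{2.3}
$$
$$
\omega(fKg+gKf)=0\quad\text{if } g(0)=g(1)=0.\tag{2.4}
$$
These follow from $K[T_j(2v-1)]=2U_{j-1}(2v-1)$. For rational $f$, (2.2) extends beyond $[0,1]$ by analytic continuation.

**Lemma 4.** The measure $\mu$ has mass $n$, and $nV'=-NK\rho$.

*Proof.* By (2.2), $M=yK(vy^{k-1})+\varepsilon\,\omega(vy^{k-1})$. Using (2.3), $\varepsilon(1-v)=1-y$ and $\omega(1/y)=a^{-1/2}$, we get $\omega(\rho)=\omega(vy^{k-1})a^{-1/2}=n/N$. Next, (2.2) and (2.3) give $K((1-v)M)=-y^k$. The left side equals $K(y\rho)=yK\rho+\varepsilon n/N$. ∎

For smooth $\varphi$ with $\varphi(0)=0$ define
$$
Q(\varphi)=\iint D\varphi\,dL\,dL-2nL(V'\varphi),\qquad A\varphi=2\kappa\varphi'+\frac{b\varphi}v+w'\varphi,
$$
$$
X(\varphi)=\theta Q(\varphi)+L(A\varphi),\qquad \partial_\varphi=\sum_i\varphi(v_i)\partial_{v_i}.
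$$
If $\varphi$, $F$ and their derivatives grow at most polynomially, integration by parts gives
$$
\mathbb E[X(\varphi)F]=-\mathbb E[\partial_\varphi F].\tag{2.5}
$$
There are no boundary terms, because $b>-1$, $\theta>0$ and $\varphi(0)=0$.

By Lemma 4, $\int D\varphi(\cdot,v')\,d\mu(v')-nV'\varphi=NK(\rho\varphi)$. If $L$ is replaced by $\mu$, then $Q(\varphi)$ becomes $N^2\omega\big(\rho K(\rho\varphi)+\rho\varphi K\rho\big)$, which vanishes by (2.4). Hence
$$
Q(\varphi)=\nu^{\otimes2}(D\varphi)+2N\nu(K(\rho\varphi)).
$$
For rational $f$ without poles on $[0,\infty)$, put $\mathcal Tf=vy\,Kf/M$. Then (2.2) gives
$$
Q(\mathcal Tf)=\nu^{\otimes2}(D\mathcal Tf)-2N\nu(f).\tag{2.6}
$$

Finally, $D(v^2g)(v,v')=vv'Dg+vg(v)+v'g(v')$, so
$$
Q(vyg)=\iint\big[aD(vg)+\varepsilon vv'Dg\big]dL\,dL-2NL(vy^kg).\tag{2.7}
$$
The terms containing $\varepsilon n$ have cancelled. Together with $an\le N$ and $an^2\le N^2$, this is the source of uniformity.

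## 3. Uniform fluctuation bounds

Constants are independent of $n$ and $a$ unless stated otherwise. Write $U\prec B$ if, for every $q<\infty$, there are $C_q,N_q$ such that $\|U\|_{L^q}\le C_qB$ whenever $N\ge N_q$.

**Lemma 5.**

(a) There is $C_0$ such that $\Omega=\{L(y)\le C_0N\}$ satisfies $\mathbb P(\Omega^c)=O(N^{-q})$ for every $q$.

(b) For every $j$, $L\big((a+v)(1+v)^j\big)\prec N$. The same bound holds for $\mu$.

(c) If $|g|+|g'|+|g''|\le C(1+v)^j$ on $[0,\infty)$, then $Q(vyg)\prec N$, uniformly in such $g$.

*Proof.* For real $\varphi$ and even $q$, take $F=X^{q-1}$ in (2.5). Hölder's inequality gives
$$
\|X\|_q^2\le(q-1)\|\partial_\varphi X\|_{q/2}.\tag{3.1}
$$

(a) Let $g=1/(1+v)$, $\chi=vg$, $\varphi=y\chi$ and $H=N+L(\chi)+L(\chi y^k)$. By (2.7),
$$
Q(\varphi)=aL(g)^2-\varepsilon L(\chi)^2-2NL(\chi y^k).
$$
We have $aL(g)^2\le N^2$, and either $\varepsilon\ge\frac12$ or $\chi\le2^k\chi y^k$. In both cases
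$$
H\le C(N+|Q(\varphi)|/N).\tag{3.2}
$$

Since $yg\le1$, direct differentiation gives $|A\varphi|\le C(a+\chi)$ and
$$
|\varphi g'|+|\varphi\chi'|+|\varphi(A\varphi)'|\le C\chi,\qquad |\varphi(\chi y^k)'|\le C\chi y^k .
$$
Using also $aL(g)\le N$, we obtain $|L(A\varphi)|\le CH$ and $|\partial_\varphi X|\le CH^2$. By (3.1), $\|Q(\varphi)\|_q\le C_q\|H\|_q$.

All these moments are finite, so (3.2) yields $H\prec N$ and $Q(\varphi)\prec N$. In particular, $H\le CN$ outside the event $\{|Q(\varphi)|>N^2\}$, which has probability $O(N^{-q})$. Since $y\le a+\chi(2+y^k)$, part (a) follows.

(b) Let $U_j=L(v^{j+1}y^k)$. Then $L(v^{j+1})\le2H+U_j$, so it suffices to prove $U_j\prec N$ by induction on $j\ge0$.

Take $\varphi=v^{j+1}y$. The double integral in (2.7) is
$$
a\sum_{i=0}^jL(v^i)L(v^{j-i})+\varepsilon\sum_{i=1}^jL(v^i)L(v^{j+1-i}),
$$
which is $\prec N^2$ by induction. Also $|A\varphi|\le C(av^j+v^{j+1})$. Thus
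$$
-X(\varphi)\ge(2\theta N-C)U_j-U',\qquad 0\le U'\prec N^2 .
$$
From $\varepsilon v\le y$ and $v^jy\le1+v^{j+1}y^k$ we get $\partial_\varphi U_j\le CU_j(1+U_j)$. Now (2.5) with $F=U_j^{q-1}$ gives
$$
(2\theta N-C_q)\,\mathbb EU_j^q\le\mathbb E\big[(U'+C_q)U_j^{q-1}\big],
$$
and Hölder's inequality gives $U_j\prec N$. For $\mu$, use $a+v\le2y$ on $[0,1]$.

(c) We may assume $g$ is real. Put $\varphi=vyg$. The $v$-derivative of the kernel in (2.7) is bounded by $C(a+v')[(1+v)(1+v')]^{j+1}$. Moreover $|\varphi|+|A\varphi|\le C(a+v)(1+v)^{j+1}$, and $(A\varphi)'$ and $(vy^kg)'$ have uniformly polynomial growth. By (b), $\partial_\varphi X\prec N^2$ and $L(A\varphi)\prec N$. Apply (3.1). ∎

For a measure $m$ write $G_m(z)=\int dm(v)/(z-v)$. Put
$$
\psi=\frac\pi{4k},\qquad \mathcal D=\{|z|\le\delta\}\cup\{|\arg z|\le\psi\}.
$$

**Lemma 6.** For every sufficiently small fixed $\delta>0$, we have $|M|\ge c_k/2$ on $\mathcal D$, and
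$$
\mathbf 1_\Omega\,G_\nu(z)\prec(1+|z|)^{k-1}\quad\text{uniformly for }z\in\partial\mathcal D.
$$

*Proof.* The first claim follows from the bounds on the coefficients of $M$. For the second, work on $\Omega$ and put
$$
\sigma=\frac{y\,(L+\mu)}N,\qquad S(z)=\int\frac{d\sigma(v)}{v-z},\qquad B(z)=2y(z)^k+S(z),
$$
$$
R(z)=\nu\big(D(vy^k)(z,\cdot)\big),\qquad \mathcal E(z)=\frac1NQ\Big(\frac{vy}{z-v}\Big).
$$
The positive measure $\sigma$ has total mass at most $C$, and mass at least $c_k/2$ on $[0,1]$. Since $\nu(1)=0$, $R$ is a polynomial of degree at most $k-1$. By Lemma 5(c), $\mathcal E(z)\prec1$ uniformly for $z$ at distance at least a fixed positive constant from $[0,\infty)$.

The divided difference of $vy/(z-v)$ is $zy(z)/((z-v)(z-v'))-\varepsilon$. Hence
$$
N\mathcal E=zy(z)G_L^2+\varepsilon n^2-2z\big(\varepsilon n+Ny(z)^k\big)G_L+2NL\big(D(vy^k)(z,\cdot)\big).
$$
The right side vanishes when $L$ is replaced by $\mu$. Subtract that identity and use $y(z)(G_L+G_\mu)=2\varepsilon n-NS$. This gives
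$$
z\,G_\nu(z)B(z)=2R(z)-\mathcal E(z).\tag{3.3}
$$

If $\psi\le\arg z\le\pi$ and $v\ge0$, then $\arg\frac1{v-z}\in[0,\pi-\psi]$. With $\lambda=e^{-i(\pi-\psi)/2}$ it follows that
$$
\operatorname{Re}(\lambda S(z))\ge\sin\frac\psi2\int\frac{d\sigma(v)}{|v-z|}\ge\frac c{1+|z|}.\tag{3.4}
$$

*Zeros of $B$.* In the variable $\eta=y(z)$,
$$
B=2\eta^k+\varepsilon\int\frac{d\sigma(v)}{y(v)-\eta}.
$$
This function is analytic off $[a,\infty)$ and positive at $\eta=0$. It has positive imaginary part on the ray $\arg\eta=\psi$, and is asymptotic to $2\eta^k$ at infinity. Along the boundary of a large truncation of the sector $\{|\arg\eta|>\psi\}$, its argument therefore increases by
$$
k\psi+k(2\pi-2\psi)+k\psi=2\pi k.
$$
So $B$ has $k$ zeros $\eta_1,\dots,\eta_k$ in that sector, counted with multiplicity.

In the sector, $\operatorname{dist}(\eta,[a,\infty))\ge\max(|\eta|,a)\sin\psi$. Thus $2|\eta_i|^k\le C/|\eta_i|$, so $|\eta_i|\le C_1$. If $a\le\frac12$, the corresponding points $z$ are bounded and satisfy $|\arg z|\ge\psi$. Then (3.4) and its conjugate give $|\eta_i|\ge c$. In all cases,
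$$
\operatorname{dist}(\eta_i,[a,\infty))\ge c'>0.
$$

*Bound on $R$.* By (3.3), $2R$ is the Hermite interpolant of $\mathcal E$ at these $k$ zeros. Let $\Pi(\eta)=\prod_i(\eta-\eta_i)$, and let $\Gamma$ be the boundary of
$$
\{|\eta|<C_1+1,\ \operatorname{dist}(\eta,[a,\infty))>c'/2\}.
$$
Regarding $R$ and $\mathcal E$ as functions of $\eta$, we have
$$
2R(\eta)=\frac1{2\pi i}\oint_\Gamma\mathcal E(\eta')\frac{\Pi(\eta')-\Pi(\eta)}{(\eta'-\eta)\Pi(\eta')}\,d\eta' .
$$
The contour is deterministic and has bounded length. On it, $|\Pi|\ge c$ and $\mathcal E\prec1$. Therefore $\mathbf 1_\Omega R(z)\prec(1+|z|)^{k-1}$.

*Conclusion.* On the ray $\arg z=\psi$ we have $\operatorname{Re}(\lambda y(z)^k)\ge0$. On $|z|=\delta$ we have $\operatorname{Re}(\lambda y(z)^k)\ge-C\delta$. For small $\delta$, (3.4) and conjugation give $|B(z)|\ge c/(1+|z|)$ on $\partial\mathcal D$. Insert these bounds in (3.3). ∎

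For $j\ge1$, let $\mathcal A_j$ consist of the functions $\tilde f/M^j$, where $\tilde f$ is a polynomial of degree at most $j(k+1)$ whose coefficients are continuous functions of $a\in[0,1]$. The increasing union $\mathcal A=\bigcup_j\mathcal A_j$ is an algebra closed under $d/dv$.

If $f\in\mathcal A_j$, then $M(v)^jM(v')^jDf$ is a polynomial of degree less than $j(k+1)$ in each variable. So $Df$ is a finite sum of products $f_1(v)f_2(v')$ with $f_1,f_2\in\mathcal A_j$, and $\mathcal Tf\in\mathcal A_{j+1}$.

**Proposition 7.** For every $f\in\mathcal A$, $\nu(f)\prec1$.

*Proof.* Let $f\in\mathcal A_j$. We may assume $f(0)=0$. Put $m=(j+1)(k+1)$ and $f_\Lambda(z)=f(z)(1+z/\Lambda)^{-m}$ for $\Lambda\ge1$. On $\mathcal D$ we have $|f_\Lambda|\le C\Lambda^m(1+|z|)^{-k-1}$. By Cauchy's formula and Lemma 6,
$$
\mathbf 1_\Omega\,\nu(f_\Lambda)=\frac{\mathbf 1_\Omega}{2\pi i}\int_{\partial\mathcal D}f_\Lambda G_\nu\,dz\prec\Lambda^m .
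$$
On $[0,\infty)$ we have $|f-f_\Lambda|\le mv|f|/\Lambda$. Lemma 5 therefore gives $\nu(f-f_\Lambda)\prec N/\Lambda$, and also $\mathbf 1_{\Omega^c}\nu(f)\prec1$. Taking $\Lambda=N^{1/(m+1)}$ yields
$$
\nu(f)\prec N^{1-1/(m+1)}.
$$

By (2.6) and Lemma 5(c), a bound $N^{1-\tau}$ on $\mathcal A_{j+1}$ implies the bound $1+N^{1-2\tau}$ on $\mathcal A_j$. Choose $i$ with $2^i\ge(j+i+1)(k+1)+1$. Starting from $\mathcal A_{j+i}$ and applying this implication $i$ times proves the claim. ∎

## 4. Proof of Theorem 1

### Step 1. Expansion of moments

Let $f,f_1,\dots,f_m\in\mathcal A$, $\varphi=\mathcal Tf$ and $F=\prod_i\nu(f_i)$. By (2.5) and (2.6),
$$
2\theta N\,\mathbb E[\nu(f)F]=\mathbb E\Big[\big(\theta\nu^{\otimes2}(D\varphi)+L(A\varphi)\big)F\Big]+\sum_i\mathbb E\Big[L(\varphi f_i')\prod_{l\ne i}\nu(f_l)\Big].\tag{4.1}
$$
The functions $A\varphi$ and $\varphi f_i'$ lie in $y\mathcal A+v\mathcal A$. For $g$ in that set, $\mu(g)/N=\omega(g\rho)$ extends continuously to $a\in[0,1]$, because $0\le v/y\le1$ on $[0,1]$.

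Write $L=\mu+\nu$ and divide (4.1) by $N$. A joint moment is then a combination of moments with fewer factors and of $N^{-1}$ times other joint moments. All coefficients are continuous on $[0,1]$.

Start from Proposition 7 and induct on $J$, and for each $J$ on the number of factors. Every joint moment then has a uniform expansion
$$
\sum_{j=0}^{J-1}C_j(a)N^{-j}+O(N^{-J}),\qquad C_j\in C[0,1].\tag{4.2}
$$

### Step 2. An integrable remainder

A dot denotes $\partial_a$ at fixed $n$ and $v$. From the definition of $Z_n$,
$$
\partial_a\log Z_n=-\frac{\dot t}t\,\frac{2\theta N}{k\varepsilon}\,\mathbb EL(y^k).
$$
By (1.2), $a\varepsilon\dot t/t$ is independent of $n$ and extends continuously to $[0,1]$. To integrate up to $a=1$, we need an extra factor $\varepsilon$ in the remainder.

Write $(y^k-a^k)/(k\varepsilon)=vy^k+\varepsilon f_0$, where $f_0$ is a polynomial in $(a,v)$. We have
$$
\mathcal T(vy^k)=vy,\qquad \nu^{\otimes2}(D(vy))=0,\qquad A(vy)=(b+2\kappa)a-\alpha\varepsilon v .
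$$
Hence (4.1) gives the exact identity
$$
\frac{2\theta N}{k\varepsilon}\mathbb E\nu(y^k)=\mu(A(vy))+\varepsilon\big[2\theta N\,\mathbb E\nu(f_0)-\alpha\,\mathbb E\nu(v)\big].
$$
Applying (4.2), we obtain
$$
\partial_a\log Z_n=\mathcal P_a(n)+\frac1a\sum_{j=1}^{J-1}r_j(a)\xi^{-j}+O\Big(\frac{\xi^{-J}}a\Big)\tag{4.3}
$$
uniformly for $\xi\ge\xi_0$. Here $r_j\in C[0,1]$, and $\mathcal P_a$ is a polynomial of degree at most two.

### Step 3. Identification of $\mathcal P_a$

We claim that
$$
\mathcal P_a(n)=\partial_a\big[d_n\log(\varepsilon/a)+\mathcal F\big].\tag{4.4}
$$
Both sides are polynomials in $n$. It therefore suffices to prove, for fixed $a\in(0,1)$, that
$$
\partial_a\log\mathcal Z=\partial_a(\mathcal F+nt)+O(1/n).\tag{4.5}
$$

In this step constants may depend on $a$. Shrink $\delta$ so that $y\ne0$ on $\mathcal D$. The proofs of Proposition 7 and (4.1) then apply to the classes $\tilde f/(yM)^j$ with $\deg\tilde f\le j(k+2)$, on taking $m=(j+1)(k+2)$. These classes contain $\dot V$ and $\dot w$.

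Put $\hat\mu=\mu/n=2h(1-v)\,\omega$, $u=w-2\kappa\ell$ and $\varphi_f=vKf/(2h)=(n/N)\mathcal Tf$. By Lemma 4, (2.4) and (2.2),
$$
\hat\mu(g)=\omega(g)-\langle V,g\rangle.\tag{4.6}
$$
Integration by parts and (2.3) give $\hat\mu(\varphi_f')=\frac12(f(1)-f(0))-\langle\ell,f\rangle$. Hence
$$
\mathfrak m(f):=\hat\mu(A\varphi_f)=\mathfrak e(f)+\langle u,f\rangle .\tag{4.7}
$$

By (4.1), up to errors $O(1/n)$,
$$
2\theta\,\mathbb E\nu(f)=\mathfrak m(f),\qquad 4\theta^2\,\mathbb E[\nu(f)\nu(g)]=\mathfrak m(f)\mathfrak m(g)+2\theta\langle f,g\rangle .
$$
Insert these back into (4.1), and write $\operatorname{tr}(f\otimes g)=\langle f,g\rangle$. With $\varphi=\varphi_{\dot V}$,
$$
2\theta n\,\mathbb E\nu(\dot V)=n\,\mathfrak m(\dot V)+\frac{\mathfrak m^{\otimes2}(D\varphi)}{4\theta}+\frac{\operatorname{tr}D\varphi}2+\frac{\mathfrak m(A\varphi)}{2\theta}+O(1/n).\tag{4.8}
$$

Differentiating (4.6) in $a$ gives $\hat\mu(\dot\ell g)=-\hat\mu(\varphi g')$ for every polynomial $g$. Thus $\hat\mu(\dot\ell)=0$, and integration by parts gives
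$$
\dot\ell=\varphi'+\varphi\Big(\ell'-\frac1{2v(1-v)}\Big).\tag{4.9}
$$
Since $\dot\ell$ is bounded on $[0,1]$, we must have $\varphi(1)=0$. Then $\dot\ell(0)=\frac12\varphi'(0)$ and $\dot\ell(1)=\frac32\varphi'(1)$.

Let $f_z(v)=1/(z-v)$. On a contour closely surrounding $[0,1]$,
$$
D\varphi=\frac1{2\pi i}\oint\varphi(z)\,f_z\otimes f_z\,dz .
$$
We use the elementary formulas
$$
Kf_z=\frac{f_z}{\sqrt{z(z-1)}},\qquad \omega(gf_z)=\frac{g(z)}{\sqrt{z(z-1)}}-Kg(z).
$$
They give $\langle f_z,f_z\rangle=1/(8z^2(z-1)^2)$, so
$$
\operatorname{tr}D\varphi=\tfrac18\big(\varphi'(0)+\varphi'(1)\big).
$$

Put $W(z)=\mathfrak m(f_z)$ and $I(z)=u'(z)+p/z-\kappa/(z-1)$. The same formulas show that $\sqrt{z(z-1)}\,(W+I)$ is analytic near $[0,1]$. Since $\varphi(0)=\varphi(1)=0$, the functions $\varphi(W+I)^2$ and $\varphi I$ are analytic there too. Integrating $W^2=(W+I)^2-2IW-I^2$ against $\varphi$ gives
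$$
\mathfrak m^{\otimes2}(D\varphi)=-2\,\mathfrak m(\varphi I)-p^2\varphi'(0)-\kappa^2\varphi'(1).
$$
By (4.9), $A\varphi-\varphi I=2\kappa\dot\ell$. So (4.8) becomes
$$
2\theta n\,\mathbb E\nu(\dot V)=n\,\mathfrak m(\dot V)+\frac\kappa\theta\,\mathfrak m(\dot\ell)-\dot{\mathcal B}+O(1/n).
$$

Let $\Theta=\Phi+t=-2\theta nV+u$. Using $\hat\mu(\dot\ell)=0$, and then (4.6) and (4.7),
$$
\begin{aligned}
\partial_a\log\mathcal Z=\mathbb EL(-2\theta n\dot V+\dot w)
&=n\hat\mu(\dot\Theta)+\frac{\mathfrak m(\dot\Theta)}{2\theta}+\dot{\mathcal B}+O(1/n)\\
&=n\,\omega(\dot\Theta)+\frac{\langle\Theta,\dot\Theta\rangle+\mathfrak e(\dot\Theta)}{2\theta}+\dot{\mathcal B}+O(1/n).
\end{aligned}
$$
This is (4.5).

### Step 4. Integration

Fix $n$ and let $a\to1$. Then $V\to2v$, $w\to0$ and $h\to1$. By dominated convergence and the Laguerre–Selberg integral,
$$
\mathcal Z(a)\to(4\theta n)^{-d_n}Z_n^L .
$$
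Since $\langle v,v\rangle=\frac18$, we also have $\mathcal F+nt\to-\frac32\theta n^2-(p+\kappa)n$. Hence $\log Z_n-\mathcal M_n\to0$.

Now integrate (4.3) from $a$ to $1$, using (4.4). The condition $\xi\ge\xi_0$ persists along the way. We obtain the asserted expansion with
$$
F_j(a)=-\int_1^{1/a}r_j(a\tau)\,\tau^{-1-j/2}\,d\tau .
$$
These functions extend continuously to $[0,1]$ by dominated convergence. The error is at most
$$
C\xi^{-J}\int_1^{1/a}\tau^{-1-J/2}\,d\tau\le C(1-a)\xi^{-J}.\qquad∎
$$

## 5. Proof of Theorem 2

### Existence of the limit

At $t=0$ write $x_j=\sin^2(\vartheta_j/2)$ with $\vartheta_j\in(0,\pi)$. Li and Valkó [7] construct self-adjoint operators with spectrum $\{\pm2n\vartheta_j\}+4\pi n\mathbb Z$. They prove that, in a suitable coupling, the inverses converge almost surely in Hilbert–Schmidt norm to the inverse of the hard-edge Dirac operator. This holds for all $\theta>0$ and $\alpha,b>-1$, and the limit does not depend on $b$.

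The traces of the $2k$-th powers of these inverses therefore converge. Also
$$
\sum_{m\in\mathbb Z}(\vartheta_j+2\pi m)^{-2k}=(4x_j)^{-k}+O(x_j^{1-k}).
$$
By induction on $k$, $Y_n=\sum_j(n^2x_j)^{-k}$ converges to the finite variable $Y$. Hence
$$
\Delta_n(s):=Z_n(s/n^{2k})/Z_n(0)\longrightarrow\Delta(s)>0,
$$
locally uniformly on $[0,\infty)$.

### The limit of the main term

Let $t=s/n^{2k}$ and $r=\sqrt a$. All errors below are uniform for $0<s\le S$. By (1.2), $r=O(1/n)$ and $\xi/\xi_s\to1$.

Put $P_a=M/\omega(vy^{k-1})=P+O(a)$, so that $h=rP_a/(2y)$. Note that $P(0)=1$ and $P(1)=2k+1$. With $\Xi=2\theta n+\alpha+p+\kappa$,
$$
\Phi=-\Xi\log y+\Psi+(2\theta n+\gamma)\log a-2\kappa\log\frac r2,\qquad \Psi=-t(y/a)^k-2\kappa\log P_a .
$$
In a complex neighbourhood of $[0,1]$,
$$
\Psi=\Psi_0+O(a),\qquad \Psi_0=-\frac{2\theta\xi}{kc_k}v^k-2\kappa\log P .
$$

For $2v-1=\cos\vartheta$ we have $y=\big|\frac{1+r}2+\frac{1-r}2e^{i\vartheta}\big|^2$. Expanding in Fourier series gives
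$$
\omega(\log y)=2\log\tfrac{1+r}2,\qquad \langle\log y,\log y\rangle=4\log\tfrac{1+r}2-2\log r,\qquad \langle\log y,f\rangle=\omega(f)-r\,\omega(f/y).
$$
We split $\mathcal M_n(t)-\log Z_n(0)$ into three parts.

*First part.* The terms of $\mathcal F$ involving $\Psi$ sum to
$$
-\frac{\alpha+2\kappa}{2\theta}\omega(\Psi)+\frac{\Xi r}{2\theta}\,\omega(\Psi/y)+\frac{\langle\Psi,\Psi\rangle}{4\theta}+\frac{\kappa\Psi(1)-p\Psi(0)}{2\theta}.
$$
Here $\Xi r/(2\theta)=\xi+o(1)$ and $\omega(\Psi/y)=\omega(\Psi_0/v)+O(r)$. We also have $c_{k-1}/c_k=2k/(2k-1)$ and $\langle v^k,v^k\rangle=kc_k^2/2$. The latter follows from the telescoping sum $\sum_{j\ge1}j\binom{2k}{k+j}^2=\frac k4\binom{2k}k^2$. So the first part equals
$$
\begin{aligned}
&(\theta-E_2)\xi^2+\big(E_1-2(\alpha+2\kappa)\big)\xi+\frac{\kappa(\alpha+2\kappa)}\theta\omega(\log P)\\
&\qquad+\frac{\kappa^2}\theta\big(\langle\log P,\log P\rangle-\log(2k+1)\big)+o(1).
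\end{aligned}\tag{5.1}
$$

*Second part.* We have $\ell(0)=-\log(2r)+o(1)$ and $\ell(1)=\log((2k+1)r/2)+o(1)$. The remaining terms of $\mathcal M_n-\log Z_n^L$ therefore sum to
$$
\begin{aligned}
&d_n\log\frac{1-r^2}{4\theta n}+\frac32\theta n^2+(p+\kappa)n+E_*\log r+\frac{\Xi(\alpha+2\kappa)}\theta\log\frac{1+r}2\\
&+\Big(2\kappa n-\frac{p^2}{2\theta}-\frac{\kappa^2}{6\theta}+\frac16\Big)\log2+\Big(\frac{\kappa^2}{6\theta}-\frac1{24}\Big)\log(2k+1)+o(1).
\end{aligned}\tag{5.2}
$$

*Third part.* Put $\alpha_0=\alpha+\kappa$ and $\alpha_1=\alpha+p+2\kappa$. Selberg's integral gives
$$
\begin{aligned}
\log\frac{Z_n^L}{Z_n(0)}&=\sum_{j=0}^{n-1}\log\frac{\Gamma(\alpha+b+2+(n+j-1)\theta)}{\Gamma(\alpha+1+j\theta)}\\
&=\mathfrak g(2\theta n+\alpha_1)-\mathfrak g(\theta n+\alpha_1)-\mathfrak g(\theta n+\alpha_0)+\mathfrak g(\alpha_0).
\end{aligned}
$$
By (1.3), this equals
$$
\begin{aligned}
&(d_n+E_*)\log(\theta n)-\frac32\theta n^2-(p+\kappa)n+\mathfrak g(\alpha_0)-\frac{\alpha_0}{2\theta}\log2\pi\\
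&+\Big(\frac{(2\theta n+\alpha_1)^2}{2\theta}-\frac{\kappa^2}{6\theta}-\frac1{12}\Big)\log2+o(1).
\end{aligned}\tag{5.3}
$$

In the sum of (5.2) and (5.3), the total coefficient of $\log 2$ reduces to $E_*$. Since $nr=\xi$, that sum is
$$
-\theta\xi^2+2(\alpha+2\kappa)\xi+E_*\log(2\theta\xi)+\mathfrak g(\alpha_0)-\frac{\alpha_0}{2\theta}\log2\pi+\Big(\frac{\kappa^2}{6\theta}-\frac1{24}\Big)\log(2k+1)+o(1).
$$
Adding (5.1) gives
$$
\mathcal M_n(t)-\log Z_n(0)=-E_2\xi_s^2+E_1\xi_s+E_*\log(2\theta\xi_s)+E_0+o(1).\tag{5.4}
$$

### Conclusion

For fixed large $s$, let $n\to\infty$ in Theorem 1. By (5.4) and the continuity of $F_j$ at $0$,
$$
\Big|\mathcal R(s)-\sum_{j=1}^{J-1}F_j(0)\xi_s^{-j}\Big|\le C\xi_s^{-J}.
$$

For (1.4), the range $n^{2k}t\le S$ follows from (5.4) and the locally uniform convergence of $\Delta_n$. In the range $n^{2k}t\ge S$, both $\log Z_n-\mathcal M_n$ and $\mathcal R$ are $O(S^{-1/(2k+1)}+n^{-1})$. Let $n\to\infty$ and then $S\to\infty$. ∎

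## 6. Proof of Theorem 3

Both sides are right-continuous in $x$, so it suffices to treat continuity points of the law of $Y$. Choose $s$ with $\xi_s=\xi_x$. Then $sx=2E_2\xi_x^2/(2k+1)$.

Choose $n=n(x)$ so large that, as $x\downarrow0$:

- $a\to0$ for $t=s/n^{2k}$;
- $\Delta_n/\Delta\to1$ uniformly on $[s/2,2s]$;
- the distribution functions of $Y_n$ (at $t=0$) and of $Y$ differ at $x$ by an amount negligible compared with the claimed asymptotic expression.

Let $\mathbb E$ refer to (2.1) with $t=s/n^{2k}$. Put $W=s(Y_n-x)/\xi_x$ and $F(W)=\min(e^{\xi_xW},1)$. Changing measure gives
$$
\mathbb P_{t=0}(Y_n\le x)=\Delta_n(s)\,e^{sx}\,\xi_x^{-1}\,\mathbb EF'(W).\tag{6.1}
$$
By Theorem 2, for each real $\tau$,
$$
\mathbb Ee^{-\tau W}=e^{\tau sx/\xi_x}\frac{\Delta_n(s(1+\tau/\xi_x))}{\Delta_n(s)}\to\exp\Big(\frac{E_1\tau}{2k+1}+\frac{\theta\tau^2}{2k}\Big).
$$
Thus $W$ converges in law, with all moments, to a Gaussian $W_\infty$ of mean $-E_1/(2k+1)$ and variance $\theta/k$.

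Up to an additive constant, $W=\nu(f)$ with $f=t(y/a)^k/\xi_x$. This is a bounded multiple of $y^k$, and $\langle f,f\rangle\to2\theta^2/k$. Put $\varphi=\mathcal Tf$. Since $\mathbb EX(\varphi)=0$, equation (2.6) and Proposition 7 give
$$
X(\varphi)+2\theta N(W-\mathbb EW)\prec1,\qquad \partial_\varphi W-N\langle f,f\rangle=\nu(\varphi f')\prec1 .
$$

Apply (2.5) to the Lipschitz function $F(W)$, which is allowed by approximation. This yields
$$
\langle f,f\rangle\,\mathbb EF'(W)=2\theta\,\mathbb E[(W-\mathbb EW)F(W)]+O\big(N^{-1}+N^{-1}\|F'(W)\|_2\big).
$$
The variable $F'(W)/\xi_x$ is bounded by $1$ and tends to $0$ in probability. Since $N\asymp\xi_x$, the error tends to $0$. Therefore
$$
\mathbb EF'(W)\to\frac k\theta\,\mathbb E\big[(W_\infty-\mathbb EW_\infty)\mathbf 1_{W_\infty>0}\big]=\sqrt{\frac k{2\pi\theta}}\exp\Big(-\frac{kE_1^2}{2\theta(2k+1)^2}\Big).
$$
Insert this and Theorem 2 into (6.1), and use $sx-E_2\xi_x^2=-\theta(2k+1)\xi_x^2/(2k)$. ∎
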